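\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\def\kkk{\null\hfill $\Box$\smallskip}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\def\KK{{\bf K}}
\def\DD{{\bf D}}
\def\PP{{\bf P}}
\def\BB{{\bf B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\proof}{{\noindent\bf Proof:{\ \ }}}

\title{Shortest billiard trajectories in ball-bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An $r$-ball-body is a convex body of the $d$-dimensional Euclidean space ($d\ge 2$) that is an intersection of closed balls of radius $r$. We prove that if its minimal width $w$ exceeds $\tau r$, where $\tau=3\sqrt3/(8+\sqrt3)=0.5339\ldots$, then all of its shortest generalized billiard trajectories are $2$-periodic. The constant $\tau$ is best possible in every dimension. It follows that the shortest trajectories are $2$-periodic in bodies of constant width and in fat ball-polyhedra of any dimension. The conjecture of D.~Bezdek and K.~Bezdek on rounded disk-polygons also follows, together with its higher dimensional analogue. For an arbitrary $r$-ball-body we show that the period of a shortest trajectory is at most $\max\{2,4r^2/w^2\}$, whatever the dimension. This bound is sharp up to a constant factor.
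\end{abstract}

\section{Introduction}

Motivated by inverse spectral problems, Zelditch \cite{Z} asked for which convex bodies the shortest periodic billiard trajectories have period $2$. D.~Bezdek and K.~Bezdek \cite{BB} showed that certain intersections of congruent disks in the plane have this property. The aim of this paper is to find the exact width condition that guarantees it for intersections of congruent balls, in every dimension.

We use the terminology of \cite{BB}. Let $\KK$ be a convex body in $\E^d$, $d\ge2$, that is, a compact convex set with non-empty interior. A {\it generalized billiard trajectory} of $\KK$ is a closed polygonal path with vertices on the boundary of $\KK$ such that, at each vertex, the inner angle bisector is perpendicular to some supporting hyperplane of $\KK$ through that vertex. It is understood that consecutive vertices are distinct and that the path changes direction at every vertex. The number of sides is the {\it period}. The following was proved in \cite[Theorem~1.1, Lemmas~2.1 and 2.4]{BB} (see also \cite{ABKS}), extending planar ideas of K.~Bezdek and Connelly \cite{BC}.

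\begin{quote}
{\bf (BB)} {\it Every convex body $\KK\subset\E^d$ has a shortest generalized billiard trajectory, and each shortest one has period at most $d+1$. Its length $\xi(\KK)$ is the least length of a closed polygonal path that cannot be translated into the interior of $\KK$.}
\end{quote}

The {\it minimal width} $w$ of $\KK$ is the least distance between two parallel supporting hyperplanes. Every $2$-periodic trajectory has length at least $2w$, and (BB) gives $\xi(\KK)\le 2w$. We call $\KK$ an {\it $r$-ball-body} if it is the intersection of a family of closed balls of radius $r$. Finite families give the ball-polyhedra of \cite{BLNP}, called disk-polygons when $d=2$. Throughout the paper
$$\tau=\frac{3\sqrt3}{8+\sqrt3}=0.5339\ldots$$

\begin{theorem}\label{main}
Let $d\ge2$ and $r>0$.
\begin{itemize}
\item[(i)] If $\KK\subset\E^d$ is an $r$-ball-body of minimal width $w>\tau r$, then every shortest generalized billiard trajectory of $\KK$ is $2$-periodic. In particular, $\xi(\KK)=2w$.
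\item[(ii)] If instead $w=\tau r$, then still $\xi(\KK)=2w$, and every shortest generalized billiard trajectory of $\KK$ is either $2$-periodic or an equilateral triangle.
\item[(iii)] For each $0<w\le\tau r$ there is an intersection of three balls of radius $r$ in $\E^d$ with minimal width $w$ and the following property. If $w=\tau r$, then one of its shortest trajectories is an equilateral triangle. If $w<\tau r$, then none of its shortest trajectories is $2$-periodic.
\end{itemize}
\end{theorem}

By Blaschke's rolling theorem (see \cite{S}), a convex body with $C^2$ boundary and all principal curvatures at least $1/r$ is an $r$-ball-body. So, for smooth tables, Theorem~\ref{main} gives a simple answer to Zelditch's question in terms of curvature: it suffices that the minimal width times the least principal curvature exceed $\tau$.

The closest earlier result is \cite[Theorem~1.2]{BB}. Call an intersection of balls of radius $r$ {\it fat} if the set of centers has diameter at most $r$. That theorem says that the shortest trajectories in fat disk-polygons are $2$-periodic. These planar bodies have minimal width at least $r$. The case of the Reuleaux triangle goes back to \cite{BC}, and Balitskiy \cite{Ba} gave another proof for planar bodies of constant width, based on an argument of Zaslavsky. Alkoumi and Schlenk \cite{AS} gave an algorithm that decides Zelditch's question for convex polygons. In arbitrary dimension, Ghomi \cite{G} settled the bodies whose minimal width is twice their inradius. It is shown in \cite{ABKS} that the equality $\xi(\KK)=2w$ survives the Minkowski addition of a ball.

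For a convex body $\DD$ and a number $\eps>0$ not exceeding its inradius, the {\it $\eps$-rounded} body $\DD(\eps)$ is the union of the balls of radius $\eps$ contained in $\DD$. For a fat disk-polygon $\DD$, it was proved in \cite[Theorem~1.3]{BB} that the shortest trajectories of $\DD(\eps)$ are $2$-periodic when $\eps$ is small enough. Conjecture~1.4 of \cite{BB} asserts this for all $\eps$. Part (iii) of the next theorem proves that conjecture and extends it to all dimensions. To our knowledge, parts (i) and (ii) are new for every $d\ge3$.

\begin{theorem}\label{fat}
For every $d\ge2$, all shortest generalized billiard trajectories are $2$-periodic in each of the following convex bodies of $\E^d$:
\begin{itemize}
\item[(i)] any body of constant width;
\item[(ii)] any fat intersection $\DD$ of balls of radius $r$;
\item[(iii)] the body $\DD(\eps)$, for any such $\DD$ and any $\eps>0$ not exceeding the inradius of $\DD$.
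\end{itemize}
\end{theorem}

By (BB) and compactness, it follows that a body of constant width $1$ in any dimension contains a translate of every closed polygonal path of length $2$. Below the threshold $\tau r$ longer periods occur. There we supplement the bound $d+1$ of (BB) by a bound that does not involve the dimension.

\begin{theorem}\label{period}
Let $\KK$ be an $r$-ball-body of minimal width $w$ in $\E^d$, $d\ge2$. If a shortest generalized billiard trajectory of $\KK$ has period $m\ge3$, then
$$m\le \frac{4r^2}{w^2}.$$
On the other hand, for every $d\ge2$ there is an intersection of $d+1$ balls of radius $r$ in $\E^d$ all of whose shortest generalized billiard trajectories have period $d+1>\frac{r^2}{3w^2}$.
\end{theorem}

Our proofs work with the polygon formed by the unit direction vectors of a trajectory, measured by the support function of $\KK$. This duality is known; see \cite{AO} and \cite{ABKS}. The new step is to delete the direction of the shortest side. We show that the length saved, thanks to the curvature of $\KK$, outweighs the loss in circumradius. This permits an induction on the dimension.

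The following remains open.

\begin{problem}
For $m\ge3$, find the supremum $\tau_m$ of $w/r$ over all ball-bodies, of any dimension, that have a shortest generalized billiard trajectory of period at least $m$.
\end{problem}

Theorem~\ref{main} gives $\tau_3=\tau$, and Theorem~\ref{period} gives $1/\sqrt{3m}<\tau_m\le 2/\sqrt m$.

\section{Proof of Theorem~\ref{main}}

We write $\BB[c,r]$ for the closed ball of center $c$ and radius $r$, and $h_\KK(v)=\max_{x\in\KK}\ip{x}{v}$ for the support function of $\KK$. We begin with a standard fact about intersections of congruent balls.

\begin{lemma}\label{support}
Let $\KK$ be an intersection of closed balls of radius $r>0$, and let $n$ be an outer unit normal of $\KK$ at $x\in\KK$. Then $\KK\subset\BB[x-rn,r]$, that is,
\begin{equation}\label{ball}
\ip{x-y}{n}\ge\frac{|x-y|^2}{2r}\qquad\text{for all }y\in\KK .
\end{equation}
Moreover, every orthogonal projection of $\KK$ is an intersection of balls of radius $r$ in the target subspace, and $\KK+\BB[0,\eps]$ is an intersection of balls of radius $r+\eps$.
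\end{lemma}

\proof
Let $y\in\KK$ and $0<t<1$. Put $z=(1-t)x+ty$ and $\gamma=t(1-t)|x-y|^2\le r^2$. If $\KK\subset\BB[c,r]$, then $|z-c|^2\le r^2-\gamma\le(r-\frac{\gamma}{2r})^2$. Hence $z+\frac{\gamma}{2r}n\in\KK$, and so $t\ip{y-x}{n}+\frac{\gamma}{2r}\le0$. Dividing by $t$ and letting $t\to0$ gives (\ref{ball}).

Thus, for each unit vector $n$, the set $\KK$ lies in a ball of radius $r$ that has the same supporting halfspace with outer normal $n$. Conversely, a compact convex set with this property is the intersection of these balls. The property passes to orthogonal projections, and it passes to $\KK+\BB[0,\eps]$ with radius $r+\eps$.
\kkk

For a cyclic sequence of points $p_1,\dots,p_m$ (indices are taken modulo $m$), let
$$L_\KK(p_1,\dots,p_m)=\sum_{i=1}^m h_\KK(p_{i-1}-p_i).$$
Let $R(p_1,\dots,p_m)$ be the radius of the smallest ball containing these points. If the $p_i$ are unit vectors and $\bar p=\sum\beta_ip_i$ is a convex combination of them, then for every point $o$ we have $\sum\beta_i|p_i-o|^2=1-|\bar p|^2+|\bar p-o|^2$. Hence
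\begin{equation}\label{radius}
1\ge R(p_1,\dots,p_m)^2\ge1-|\bar p|^2 .
\end{equation}

The next lemma is one half of the known symmetry between positions and momenta \cite{AO,ABKS}. We derive it directly from (BB).

\begin{lemma}\label{dual}
For every convex body $\KK\subset\E^d$ and all $p_1,\dots,p_m\in\E^d$,
$$L_\KK(p_1,\dots,p_m)\ge\xi(\KK)\,R(p_1,\dots,p_m).$$
\end{lemma}

\proof
Let $\BB[o,R]$ be the smallest ball containing the points. We may assume $R>0$. Its center is a convex combination $o=\sum\beta_ip_i$ in which $\beta_i=0$ unless $|p_i-o|=R$. For $0<\lambda<\xi(\KK)$, the equations $z_{i+1}-z_i=\lambda\beta_i(p_i-o)/R$ define a closed polygonal path of length $\lambda$. By (BB) we may translate it so that all $z_i$ lie in $\KK$. Then
$$L_\KK(p_1,\dots,p_m)\ge\sum_i\ip{z_i}{p_{i-1}-p_i}=\sum_i\ip{z_{i+1}-z_i}{p_i}=\lambda R .$$
Now let $\lambda\to\xi(\KK)$.
\kkk

Let $\PP$ be a generalized billiard trajectory of $\KK$ with vertices $q_1,\dots,q_m$ and length $\ell$. We fix the notation
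$$\ell_i=|q_{i+1}-q_i|,\qquad \alpha_i=\frac{\ell_i}{\ell},\qquad p_i=\frac{q_{i+1}-q_i}{\ell_i},\qquad v_i=p_{i-1}-p_i .$$
The reflection law says that $v_i\neq0$ is an outer normal of $\KK$ at $q_i$, so $h_\KK(v_i)=\ip{q_i}{v_i}$. Summing by parts, and using that $\PP$ is closed, we get
\begin{equation}\label{length}
L_\KK(p_1,\dots,p_m)=\sum_i\ip{q_{i+1}-q_i}{p_i}=\ell,\qquad \sum_i\alpha_ip_i=0 .
\end{equation}
Since the $p_i$ are unit vectors, we also have $\ip{p_{i-1}}{v_i}=-\ip{p_i}{v_i}=|v_i|^2/2$.

Suppose that $m\ge3$ and fix an index $k$. Let $L_k$ and $R_k$ be the values of $L_\KK$ and $R$ for the sequence $p_1,\dots,p_m$ with $p_k$ deleted. Then
\begin{equation}\label{delete}
\ell=L_k+\Delta_k,\qquad\text{where}\quad\Delta_k=h_\KK(v_k)+h_\KK(v_{k+1})-h_\KK(v_k+v_{k+1}).
\end{equation}
Put $a=|v_k|$, $b=|v_{k+1}|$ and $c=|v_k+v_{k+1}|$. These are the sides of the triangle $p_{k-1}p_kp_{k+1}$, where $c=0$ is allowed. For $s>0$ and $\eta\ge0$ define
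$$F(s,\eta)=\frac{\eta s\,ab}{2}+\frac{ab\,s^2-\eta^2c^2}{2(a+b)},\qquad f(s)=\sup_{\eta\ge0}\frac{F(s,\eta)}{1+\eta}.$$
Since $F(s,0)>0$ and $F(\theta s,\theta\eta)=\theta^2F(s,\eta)$, we have
\begin{equation}\label{scale}
f(\theta s)\ge\theta^2f(s)>0\qquad\text{for }0<\theta\le1 .
\end{equation}

\begin{lemma}\label{saving}
If $\KK$ is a $1$-ball-body, then $\Delta_k\ge f(\ell_k)$.
\end{lemma}

\proof
Put $s=\ell_k$ and $v=v_k+v_{k+1}$. Choose $x\in\KK$ with $\ip{x}{v}=h_\KK(v)$, and let $y=\frac{aq_k+bq_{k+1}}{a+b}-x$. Then
$$q_k-x=y-\frac{bs}{a+b}\,p_k,\qquad q_{k+1}-x=y+\frac{as}{a+b}\,p_k,$$
and $\Delta_k=\ip{q_k-x}{v_k}+\ip{q_{k+1}-x}{v_{k+1}}$. We estimate this sum in two ways. First, $\ip{p_k}{v_k}=-a^2/2$ and $\ip{p_k}{v_{k+1}}=b^2/2$, so
$$\Delta_k=\ip{y}{v}+\frac{s\,ab}{2}\ge\frac{s\,ab}{2}-c|y| .$$
Second, (\ref{ball}) applied at $q_k$ and at $q_{k+1}$ gives
$$\Delta_k\ge\frac a2|q_k-x|^2+\frac b2|q_{k+1}-x|^2=\frac{a+b}{2}|y|^2+\frac{ab\,s^2}{2(a+b)} .$$
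Add $\eta$ times the first inequality to the second. Since $\frac{a+b}2|y|^2-\eta c|y|\ge-\frac{\eta^2c^2}{2(a+b)}$, we obtain $(1+\eta)\Delta_k\ge F(s,\eta)$ for every $\eta\ge0$.
\kkk

To compare this saving with the loss $1-R_k$ in circumradius, we need an elementary estimate.

\begin{sublemma}\label{triangle}
Let $\delta$ be the distance from $p_k$ to the segment $[p_{k-1},p_{k+1}]$. Then
$$\delta^2\le ab\qquad\text{and}\qquad c\,\delta^2\le\frac{4}{3\sqrt3}\,(ab)^{3/2}.$$
\end{sublemma}

\proof
The first inequality follows from $\delta\le\min\{a,b\}$. For the second we may assume $c>0$. The three points are then distinct points of a sphere, so they form a non-degenerate triangle. We use that $t(1-t^2)\le\frac{2}{3\sqrt3}$ for $0\le t\le1$.

Suppose that the altitude from $p_k$ meets the segment. Let $\Theta$ be the angle at $p_k$ and $t=\sin(\Theta/2)$. Then $\delta=ab\sin\Theta/c$ and $c^2=(a-b)^2+4ab\,t^2\ge4ab\,t^2$. Hence
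$$c\,\delta^2=\frac{(ab)^2\sin^2\Theta}{c}\le2t(1-t^2)(ab)^{3/2}\le\frac{4}{3\sqrt3}(ab)^{3/2}.$$
Otherwise we have, say, $\delta=b$ and $a^2\ge b^2+c^2$. With $t=b/a$ this gives $c\,\delta^2\le\sqrt{t(1-t^2)}\,(ab)^{3/2}$, and $\sqrt{2/(3\sqrt3)}<4/(3\sqrt3)$.
\kkk

The following lemma is the heart of the proof, and it is where the constant $\tau$ arises.

\begin{lemma}\label{key}
Let $m\ge3$, let $q_kq_{k+1}$ be a shortest side of $\PP$, and let $\lambda\ge2\tau$. Then $R_k>1/2$ and
$$f(\alpha_k\lambda)\ge\lambda(1-R_k).$$
Equality is possible only if $\lambda=2\tau$ and $\PP$ is an equilateral triangle.
\end{lemma}

\proof
Write $\alpha=\alpha_k$, $R=R_k$ and $s=\alpha\lambda$.

{\it Case (A): $m\ge4$.} Here $\alpha\le1/4$. Let $z$ be the point of $[p_{k-1},p_{k+1}]$ nearest to $p_k$. By (\ref{length}), the convex hull of the points $p_j$, $j\ne k$, contains both
$$\frac1{1-\alpha}\sum_{j\ne k}\alpha_jp_j=-\frac{\alpha}{1-\alpha}\,p_k\qquad\text{and}\qquad\alpha z+\sum_{j\ne k}\alpha_jp_j=\alpha(z-p_k).$$
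So (\ref{radius}) gives $R^2\ge8/9$ and $1-R^2\le\alpha^2\delta^2$. In particular,
$$\lambda(1-R)\le\frac{\lambda\alpha^2\delta^2}{1+R}.$$
Taking $\eta=s\sqrt{ab}/c$ in the definition of $f$ (or $\eta\to\infty$ if $c=0$), we get
$$f(s)\ge\frac{ab\,s^2}{2\,\bigl(s+c/\sqrt{ab}\,\bigr)} .$$
Therefore the strict inequality $f(s)>\lambda(1-R)$ follows once we show that
$$\frac{\lambda(1+R)}{2}>\alpha\lambda\,\frac{\delta^2}{ab}+\frac{c\,\delta^2}{(ab)^{3/2}} .$$
By Sublemma~\ref{triangle}, the right side is at most $\frac\lambda4+\frac4{3\sqrt3}$. The left side is at least $\lambda\bigl(\frac12+\frac{\sqrt2}3\bigr)$. So it suffices to have $2\tau\bigl(\frac14+\frac{\sqrt2}{3}\bigr)>\frac{4}{3\sqrt3}$. This is equivalent to
$$\tfrac{27}{2}+18\sqrt2>32+4\sqrt3 ,$$
which holds because the two sides are $38.955\ldots$ and $38.928\ldots$, respectively.

{\it Case (B): $m=3$.} By (\ref{length}), the points $p_1,p_2,p_3$ form an acute triangle inscribed in a unit circle about the origin. Let $\Theta$ be its angle at $p_k$. The angle of $\PP$ opposite to its shortest side $q_kq_{k+1}$ equals $\pi-2\Theta$. Hence $\pi/3\le\Theta<\pi/2$, and $\Theta=\pi/3$ only if $\PP$ is equilateral. Put $\sigma=\sin(\Theta/2)$, $\chi=\cos(\Theta/2)$ and $x=a+b$. By the law of sines,
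$$c=4\sigma\chi,\qquad x\le4\chi,\qquad R=\frac c2=\sin\Theta>\frac12,\qquad 1-R=(\chi-\sigma)^2 .$$
The line $p_{k-1}p_{k+1}$ is at distance $ab/2$ from $p_k$ and at distance $\cos\Theta$ from the origin. Since $\alpha$ is the barycentric coordinate of the origin at $p_k$, we get $\alpha\,ab/2=\cos\Theta$. That is, $s\,ab=2\lambda(\chi^2-\sigma^2)$.

Choose $\eta=\lambda(\chi-\sigma)/(2\sigma\chi)>0$, so that $\eta c=2\lambda(\chi-\sigma)$. Then
$$F(s,\eta)=\eta\lambda(\chi^2-\sigma^2)+\frac{2\lambda^2(\chi-\sigma)^2}{x}\left(\frac{(\chi+\sigma)^2}{ab}-1\right).$$
Using also $\eta(\chi^2-\sigma^2)-\eta(\chi-\sigma)^2=\lambda(\chi-\sigma)^2/\chi$, we obtain
\begin{equation}\label{G}
F(s,\eta)-(1+\eta)\lambda(1-R)=\lambda(\chi-\sigma)^2(\lambda G-1),
\end{equation}
where
$$G=\frac1\chi-\frac2x+\frac{2(\chi+\sigma)^2}{ab\,x}\ \ge\ \frac1\chi-\frac2x+\frac{8(\chi+\sigma)^2}{x^3}.$$
For fixed $\Theta$, the last expression decreases in $x$ as long as $x^2\le12(\chi+\sigma)^2$. This range contains $0<x\le4\chi$, because $16\chi^2\le12$ and $\chi+\sigma>1$. Substituting $x=4\chi$, and then using $\Theta\ge\pi/3$, we find
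$$G\ge\frac{4+(1+\tan(\Theta/2))^2}{8\cos(\Theta/2)}\ge\frac{4+(1+1/\sqrt3)^2}{4\sqrt3}=\frac{1}{2\tau}.$$
The second inequality is strict unless $\Theta=\pi/3$. So $\lambda G\ge1$, with equality only if $\lambda=2\tau$ and $\PP$ is equilateral. Now (\ref{G}) completes the proof.
\kkk

We now prove parts (i) and (ii) together, by induction on $d$. Scale so that $r=1$, and let $w\ge\tau$. Let $\PP$ be a shortest generalized billiard trajectory of $\KK$, so that $\theta=\ell/(2w)\le1$. If $\PP$ is $2$-periodic, then $\ell=2w$ and there is nothing more to show. Assume that $3\le m\le d+1$, and let $q_kq_{k+1}$ be a shortest side. We claim that
\begin{equation}\label{induction}
L_k\ge2wR_k .
\end{equation}
If $m=3$, which is the only possibility when $d=2$, then with $v=p_{k-1}-p_{k+1}$ we have $L_k=h_\KK(v)+h_\KK(-v)\ge w|v|=2wR_k$. If $m\ge4$, then $d\ge3$. The $m-1\le d$ points $p_j$, $j\ne k$, lie in a translate of a $(d-1)$-dimensional linear subspace $E$. By Lemma~\ref{support}, the orthogonal projection $\KK'$ of $\KK$ onto $E$ is a $1$-ball-body in $E$, and its minimal width is at least $w$. So $\xi(\KK')\ge2w$ by the induction hypothesis. As $h_{\KK'}=h_\KK$ on $E$, Lemma~\ref{dual} applied to $\KK'$ gives (\ref{induction}).

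Note that $\ell_k=\theta\cdot2w\alpha_k$. We combine (\ref{delete}), (\ref{induction}), Lemma~\ref{saving}, (\ref{scale}), and Lemma~\ref{key} with $\lambda=2w$:
$$2w\theta=\ell\ \ge\ 2wR_k+\theta^2f(2w\alpha_k)\ \ge\ 2wR_k+2w\,\theta^2(1-R_k).$$
The inequality between the outer terms can be written as
$$(1-\theta)\bigl(R_k-\theta(1-R_k)\bigr)\le0 .$$
The second factor is positive, since $R_k>1/2$. Hence $\theta=1$, and equality holds in Lemma~\ref{key}. Thus $\ell=2w$, $w=\tau$, and $\PP$ is an equilateral triangle. This proves (i) and (ii).

For part (iii), again take $r=1$. Let $n_1,n_2,n_3$ be unit vectors with sum zero, spanning a plane $\Pi\subset\E^d$. For $1/\sqrt3\le\rho<1$, put $c_j=-\rho n_j$ and $\KK_\rho=\bigcap_{j=1}^3\BB[c_j,1]$.

\begin{lemma}\label{width}
The minimal width of $\KK_\rho$ is $W(\rho)=1-\frac32\rho+\sqrt{1-\frac34\rho^2}$.
\end{lemma}

\proof
Put $W=W(\rho)$ and $g=\sqrt{1-3\rho^2/4}$. The function $W(\rho)$ is decreasing, with $W(1/\sqrt3)=1$ and $W(1)=0$. So $0<W\le1$. The intersection of the two balls $\BB[c_j,1]$ with $j\neq k$ lies in $\BB[\rho n_k/2,g]$. Hence the width of $\KK_\rho$ in direction $n_k$ is at most $(1-\rho)+(g-\rho/2)=W$.

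For the lower bound, consider first the disk-triangle $\DD=\KK_\rho\cap\Pi$. Its corners are the points $y_k=(\rho/2-g)n_k$, and $|y_k-c_k|=1-W$. Suppose that $u$ is the outer unit normal of the circle about $c_k$ at some point of the corresponding closed side of $\DD$. Then the width of $\DD$ in the directions $\pm u$ is at least $1+\ip{c_k-y_k}{u}\ge W$. The remaining directions form finitely many open arcs. On each of them both supporting lines pass through fixed corners, so the width has the form $\ip{y_i-y_j}{u}>0$. This is a concave function of the angle of $u$, so it is at least its minimum over the two endpoints of the arc. Therefore all widths of $\DD$ are at least $W$. Equivalently, $\DD-\DD$ contains the disk of radius $W$ about the origin, and so $\DD$ contains a segment of length $W$ in every direction of $\Pi$.

Finally, let $u\in\E^d$ be any unit vector. Write its projection onto $\Pi$ as $\kappa u'$, with $|u'|=1$ and $0\le\kappa\le1$. Choose $z$ with $z\pm\frac W2u'\in\DD$. Then for each $j$,
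$$\Bigl|z\pm\frac W2u-c_j\Bigr|^2=|z-c_j|^2+\frac{W^2}4\pm\kappa W\ip{z-c_j}{u'}\le1,$$
since the bound holds for $\kappa=1$ with both signs. So $z\pm\frac W2u\in\KK_\rho$, and the width of $\KK_\rho$ in direction $u$ is at least $W$.
\kkk

The body $\KK_\rho$ contains $\BB[0,1-\rho]$. The points $(1-\rho)n_j$ are the vertices of an equilateral billiard trajectory of $\KK_\rho$ of length $3\sqrt3(1-\rho)$. For $\rho_0=\frac{6+\sqrt3}{8+\sqrt3}$ we have $\sqrt{1-\frac34\rho_0^2}=\frac{2+7\sqrt3}{16+2\sqrt3}$, and hence
$$W(\rho_0)=\tau,\qquad3\sqrt3(1-\rho_0)=2\tau .$$
By (ii), this triangle is a shortest trajectory of $\KK_{\rho_0}$. Next, $W$ is strictly concave and $W(1)=0$. So for $\rho_0<\rho<1$ we have $3\sqrt3(1-\rho)<2W(\rho)$, and the triangle is shorter than every $2$-periodic trajectory. On this interval $W$ takes every value in $(0,\tau)$. This finishes the proof of Theorem~\ref{main}.

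\section{Proof of Theorem~\ref{fat}}

Let $\DD=\bigcap_{x\in X}\BB[x,r]$, where $X\ne\emptyset$ has diameter at most $r$. By Jung's theorem (see \cite{BF}), $X$ lies in a ball of radius at most $r\sqrt{d/(2d+2)}<r/\sqrt2$. Hence the inradius $\varrho$ of $\DD$ satisfies
$$2\varrho>(2-\sqrt2)\,r=0.5857\ldots\cdot r>\tau r .$$
The minimal width of $\DD$ is at least $2\varrho$, so Theorem~\ref{main}(i) proves (ii).

A body of constant width $r$ has diameter $r$, and it is the intersection of all balls of radius $r$ centered at its points (see \cite{BF}). So (i) is a special case of (ii).

For (iii), let $0<\eps\le\varrho$. If $\eps=r$, then $\DD(\eps)=\DD$ is a ball, so assume $\eps<r$. A ball $\BB[y,\eps]$ lies in $\DD$ exactly when $|y-x|\le r-\eps$ for all $x\in X$. Therefore
$$\DD(\eps)=\Bigl(\bigcap_{x\in X}\BB[x,r-\eps]\Bigr)+\BB[0,\eps].$$
By Lemma~\ref{support}, this is an $r$-ball-body. An inscribed ball of $\DD$ is a union of balls of radius $\eps$, so it lies in $\DD(\eps)$. Thus the minimal width of $\DD(\eps)$ is at least $2\varrho>\tau r$, and Theorem~\ref{main}(i) applies again. This finishes the proof of Theorem~\ref{fat}.

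\section{Proof of Theorem~\ref{period}}

For the upper bound, let $r=1$, and let $\PP$ be a shortest generalized billiard trajectory of period $m\ge3$. We keep the notation of Section~2 and put $\mu_i=|v_i|$ and $n_i=v_i/\mu_i$. The main step is a second variation argument.

\begin{lemma}\label{stable}
We have $\mu_i\ge\ell$ for every $i$.
\end{lemma}

\proof
First, the origin is not in the convex hull of any $m-1$ of the points $p_j$. Otherwise $R_k=1$ for some $k$ by (\ref{radius}). Then Lemmas~\ref{dual} and \ref{saving} would give $\ell=L_k+\Delta_k>\xi(\KK)=\ell$. So, by (\ref{length}) and Carath\'eodory's theorem, the $p_j$ are the vertices of a simplex that contains the origin in its relative interior. Let $V$ be their linear span, which has dimension $m-1\ge2$.

It suffices to treat $i=1$. Let $S_j$ be the reflection in the linear hyperplane $n_j^\perp$. It preserves $V$ and maps $p_{j-1}$ to $p_j$. Hence $H=S_1S_mS_{m-1}\cdots S_2$ fixes $p_1$ and acts orthogonally on $U=V\cap p_1^\perp\neq\{0\}$. Choose a unit vector $e\in U$ with
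$$n_1=-\frac{\mu_1}{2}\,p_1+\sqrt{1-\frac{\mu_1^2}{4}}\;e .$$
There is a unit vector $u_1\in U$ with $Hu_1-u_1=\beta e$ for some real $\beta$. Indeed, take a vector in the kernel of $H-I$ on $U$ if this kernel is non-zero, and normalize $(H-I)^{-1}e$ otherwise. Clearly $|\beta|\le2$. Define $u_j=S_ju_{j-1}$ for $2\le j\le m$. Each $u_j$ is a unit vector of $V$ perpendicular to $p_j$. Put
$$p_j(t)=p_j\cos t+u_j\sin t,\qquad v_j(t)=p_{j-1}(t)-p_j(t).$$
For small $t$, the $p_j(t)$ are unit vectors of $V$ whose convex hull contains the origin. So their circumradius is $1$ by (\ref{radius}). We apply Lemma~\ref{dual}, and then the inclusions $\KK\subset\BB[q_j-n_j,1]$, to get
\begin{equation}\label{variation}
\ell\le\sum_jh_\KK(v_j(t))\le\sum_j\ip{q_j}{v_j(t)}+\sum_j\bigl(|v_j(t)|-\ip{n_j}{v_j(t)}\bigr).
\end{equation}
The first sum on the right equals $\sum_j\ell_j\ip{p_j}{p_j(t)}=\ell\cos t$. For $j\ne1$, the vector $u_{j-1}-u_j$ is parallel to $n_j$. So $v_j(t)$ is a positive multiple of $n_j$ for small $t$, and the $j$th term of the second sum vanishes. For $j=1$ we have $u_m-u_1=(u_m-S_1u_m)+\beta e$. The component of this vector perpendicular to $n_1$ has length $|\beta|\mu_1/2\le\mu_1$. Hence the term with $j=1$ is at most $\mu_1t^2/2+O(|t|^3)$. Now (\ref{variation}) reads $0\le(\mu_1-\ell)t^2/2+O(|t|^3)$, and so $\mu_1\ge\ell$.
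\kkk

The mean of $|\sum\pm v_i|^2$ over all choices of signs is $\sum\mu_i^2$. So by Lemma~\ref{stable} there is a choice with $|\sum\pm v_i|\ge\sqrt m\,\ell$. Let $v$ be the sum of those $v_i$ that carry a plus sign. Since $\sum v_i=0$, the other $v_i$ add up to $-v$, and $\sum\pm v_i=2v$. By the subadditivity of $h_\KK$,
$$\frac{w\sqrt m\,\ell}{2}\le w|v|\le h_\KK(v)+h_\KK(-v)\le\sum_ih_\KK(v_i)=\ell .$$
Thus $m\le4/w^2$, as claimed.

We turn to the example; by scaling, one value of $r$ is enough. Let $N=d+1$, let $e_1,\dots,e_N$ be the standard basis of $\E^N$, and let ${\bf 1}=\sum e_j$. We identify $\E^d$ with the hyperplane through $e_1,\dots,e_N$, and in this hyperplane we take
$$\KK=\bigcap_{j=1}^N\BB[e_j,r],\qquad r^2=1-\frac1{25N}.$$

\begin{lemma}\label{example}
The minimal width of $\KK$ is at least $\frac{3}{5\sqrt N}$, and every shortest generalized billiard trajectory of $\KK$ has period $N$.
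\end{lemma}

\proof
Put $t=\frac3{5\sqrt N}$. Let $u$ be a unit vector perpendicular to ${\bf 1}$, and split it into its coordinatewise positive and negative parts, $u=u^+-u^-$. The coordinates of $u^+$ and of $u^-$ have the same mean $\gamma\le\frac{1}{2\sqrt N}$. Let $y^\pm=t(u^\pm-\gamma{\bf 1})$. Then $|y^\pm|\le t$ and $\ip{y^\pm}{e_j}\ge-t\gamma$, so
$$\Bigl|\frac{\bf 1}N+y^\pm-e_j\Bigr|^2=1-\frac1N+|y^\pm|^2-2\ip{y^\pm}{e_j}\le1-\frac1N+t^2+\frac t{\sqrt N}=r^2 .$$
Thus $\KK$ contains the two points ${\bf 1}/N+y^\pm$, whose difference is $tu$. Hence $w\ge t$.

For the second claim we adapt the idea of Akopyan and Balitskiy \cite{AB} that a shortest trajectory avoids acute corners. Let $\PP$ be a shortest trajectory. Each $v_i$ is a non-negative combination of those vectors $q_i-e_j$ that have length $r$. Any two distinct such vectors have inner product $r^2-1<0$. Suppose that two or more of the coefficients are positive. Then $v_i=v'+v''$, where $v'$ and $v''$ are outer normals at $q_i$ with $\ip{v'}{v''}<0$. Since $2\ip{p_{i-1}}{v_i}=|v_i|^2$, we get
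$$|p_{i-1}-v'|^2+|p_{i-1}-v''|^2=2-2\ip{v'}{v''}>2 .$$
So, say, $p'=p_{i-1}-v'$ lies outside the unit ball. Inserting $p'$ between $p_{i-1}$ and $p_i$ leaves $L_\KK=\ell=\xi(\KK)$ unchanged. But it makes the circumradius larger than $1$, because $\sum\alpha_jp_j=0$ implies that the unit ball is the only ball of radius at most $1$ containing all the $p_j$. This contradicts Lemma~\ref{dual}.

Hence $v_i=t_i(q_i-e_{j(i)})$ for some $t_i>0$ and some index $j(i)$. From $\sum v_i=0$ we obtain
$$y=\frac{\sum t_ie_{j(i)}}{\sum t_i}=\frac{\sum t_iq_i}{\sum t_i}\in\KK .$$
If some index $j$ did not occur among the $j(i)$, then $|y-e_j|^2=|y|^2+1>r^2$, which is impossible. So $m\ge N$, and $m=N$ by (BB).
\kkk

For this body we have $r^2/w^2<25N/9<3(d+1)$. This finishes the proof of Theorem~\ref{period}.

\end{document}
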